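\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Lim}{\mathcal L}
\newcommand{\obs}{\mathfrak A}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bp}{\mathbf p}
\newcommand{\bP}{\mathbf P}
\newcommand{\bn}{\mathbf n}
\newcommand{\bw}{\mathbf w}
\newcommand{\Ad}{\operatorname{Ad}}
\newenvironment{stat}[1]{\par\medskip\noindent{\bf #1.} \slshape}{\par\medskip}
\newenvironment{pf}{\par\noindent{\bf Proof.} }{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{Massless Particles\\ and Finiteness of the Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a translation covariant, Haag dual net of von Neumann algebras on a
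Minkowski space of dimension at least three, and a DHR sector with positive
energy. We prove that the sector has finite statistics as soon as it contains
a massless particle. In a reducible representation, all massless one-particle
vectors lie in a direct sum of sectors with finite statistics. In the
Poincar\'e covariant case the conjugate sector contains a massless particle
too. This carries over to mass zero Fredenhagen's theorem on statistics and
antiparticles, which requires an isolated mass shell. We assume neither modular
covariance nor a phase space condition, and the multiplicity of the particle is
arbitrary. In two dimensions the statement is false.
\end{abstract}

\section{Introduction}

According to Doplicher, Haag and Roberts, a superselection sector localizable
in bounded regions obeys para-Bose or para-Fermi statistics of some finite
order, or else infinite statistics \cite{DHR1,DHR2}. Their theory does not
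remove the last alternative, although the existence of conjugate charges and
the description of the sectors by a compact gauge group \cite{DR} depend on its
removal. On the circle, sectors with infinite dimension do exist
\cite{Fr2,Ca,LX}. For massive particles, Fredenhagen proved that the statistics
is finite and that there is an antiparticle \cite{Fr1}. Buchholz and
Fredenhagen obtained the same conclusions without assuming any localization of
the charge \cite{BF}.

Both theorems concern an isolated mass shell of positive mass. The collision
theory of massless particles \cite{Bu1,Bu2} does not cover the missing case,
because it starts from Bose or Fermi fields. Doplicher's survey \cite{Do} lists
the analysis of statistics in the presence of massless particles among the open
challenges, and in \cite{CDR} the absence of infinite statistics has to be
taken as a hypothesis. As far as we know, it has remained open whether a
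massless particle can obey infinite statistics.

We show here that it cannot, for DHR sectors in three or more spacetime
dimensions. If the energy-momentum operator of an irreducible sector has a
non-zero spectral subspace on the light cone, the sector has finite statistics
(Theorem 5.3). Only Haag duality, translation covariance and positivity of the
energy are needed. For Poincar\'e covariant sectors the same estimate produces
a massless antiparticle (Theorem 5.4).

A related analysis appears in the work of Bertozzini, Conti and Longo \cite{BCL} on
conformal nets. They associate with the covariance cocycle of a sector $\rho$ a
weight $\psi_\rho$ on the algebra of a half-line, such that
\[
\psi_\rho(XX^*)=\|e^{-\pi K_\rho}X\Omega\|^2,
\]
where $K_\rho$ generates the dilations. Positivity of the energy is thereby
tied to domain conditions for the translation-dilation group. In finite
dimension $\psi_\rho=d(\rho)\,\omega\circ\phi$, with $\phi$ the standard left
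inverse. In infinite dimension the weight survives, but cannot be normalized.

A similar expectation is that, when $d(\rho)=\infty$, a normalized left inverse should
vanish on $XX^*$ for every sufficiently regular $X$. We prove a version of this
for the smeared covariance cocycle, using positivity of the energy
(Proposition 4.4). We then apply it along the retarded time of a
massless particle. A one-particle vector can be approximated by vectors
$X\Omega$ with $X$ localized outside any given light cone. The price is that
the negative frequency part of $X$, which is an analytic continuation in the
dilations, becomes very large. With infinite statistics this part does not
contribute to $\|X^*\Omega\|$, and so the price disappears. The resulting bound
is incompatible with the particle being charged.

Two ideas are borrowed. The analyticity step in Proposition 4.4 adapts
the argument of \cite{DHR2} that the statistics is finite if a left inverse
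leads to a positive energy representation. The approximation of massless
one-particle vectors by time averages along the light cone is due to Buchholz
\cite{Bu1,Bu2}. We combine it with outgoing waves in the sense of Lax and
Phillips \cite{LP}, so that the parity of the dimension plays no role.

Our method does not reach massive particles whose shell is embedded in the
continuum, nor massless charges that are only localizable in spacelike cones.

\section{Outgoing waves and positive energy representations of the
translation group}

We write $x=(x_0,\bx)$ for the points of $\R^{1+s}$ and
$p\cdot x=p_0x_0-\bp\cdot\bx$. Except in Section 5.3 we assume $s\geq2$. Scalar
products are linear in the second variable.

Let $T(x)=e^{iP\cdot x}$ be a continuous unitary representation with
\emph{positive energy}, that is, with spectrum in the closed forward cone
$\overline{V_+}$. For $g\in L^1$ put $T(g)=\int g(x)T(x)\,dx$. We denote by
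$E_T$ the spectral projection of the set $\{p_0=|\bp|>0\}$. Its range is the
\emph{massless one-particle space}.

For $r\geq0$ let $\D_r$ be the space of Schwartz functions
$F(u)=\int\hat F(\kappa)e^{i\kappa u}d\kappa$ on $\R$ which are supported in
$[r,\infty)$ and such that $\hat F$ vanishes to infinite order at $0$. This
space is stable under complex conjugation. With $F\in\D_r$ we associate the
wave
\begin{equation}\label{wave}
f(x)=(2\pi)^{-s}\int_{S^{s-1}}F(\bn\cdot\bx-x_0)\,d\bn .
\end{equation}
Passing from polar to Cartesian coordinates we get
\begin{equation}\label{fourier}
f(x)=(2\pi)^{-s}\int e^{i\bp\cdot\bx}
\big(f_+(\bp)e^{-i|\bp|x_0}+f_-(\bp)e^{i|\bp|x_0}\big)\,d\bp ,
\end{equation}
where $f_\pm(\bp)=|\bp|^{1-s}\hat F(\pm|\bp|)$ are Schwartz functions vanishing
to infinite order at the origin.

\begin{stat}{2.1 Lemma}
The wave $f$ vanishes for $|\bx|<x_0+r$. The function $f(x_0,\cdot)$ is a
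Schwartz function depending continuously on $x_0$, its $L^2$ norm is bounded in
$x_0$, and its supremum norm tends to $0$ as $x_0\to+\infty$.
\end{stat}
\begin{pf}
The support property follows from \eqref{wave}, the regularity and the $L^2$
bound from \eqref{fourier}. Let $m(\delta)$ be the largest measure of a zone
$\{\bn\in S^{s-1}:a\le n_1\le a+\delta\}$, $a\in\R$. Since $s\geq2$,
$m(\delta)\to0$ as $\delta\to0$. By \eqref{wave},
\[
|f(x)|\le(2\pi)^{-s}\,m(1/|\bx|)\sum_{j\in\mathbb Z}\,\sup_{[j,j+1]}|F| ,
\]
and $|\bx|\geq x_0$ on the support of $f$.
\end{pf}

Fix $h\in C_c^\infty(0,1)$ with $h\geq0$ and $\int h=1$. For $t\geq0$ and
$L>0$ put
\[
g_{t,L}(x)=L^{-1}h\big((x_0-t)/L\big)\,f(x).
\]
Then $g_{t,L}\in L^1\cap L^2$, and $\|g_{t,L}\|_2$ is bounded in $t$ for fixed
$L$.

\begin{stat}{2.2 Lemma}
If $T$ has positive energy then, for every vector $\xi$,
\[
\lim_{L\to\infty}\ \sup_{t\geq0}\ \|T(g_{t,L})\xi-f_+(\bP)E_T\xi\|=0 .
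\]
If $E_T=0$, also $T(\overline{g_{t,L}})\xi\to0$, uniformly in $t$.
\end{stat}
\begin{pf}
Put $\check h(\nu)=\int h(\tau)e^{i\nu\tau}d\tau$. By \eqref{fourier},
$T(g_{t,L})$ is the function of $P$ given by
\[
\sum_\pm f_\pm(\bp)\,e^{it(p_0\mp|\bp|)}\,\check h\big(L(p_0\mp|\bp|)\big).
\]
This vanishes at $p=0$. At any other point of $\overline{V_+}$ it converges,
boundedly and uniformly in $t$, to $f_+(\bp)$ if $p_0=|\bp|$ and to $0$
otherwise. The first statement follows by dominated convergence. The second is
the first one applied to $\bar F$.
\end{pf}

\begin{stat}{2.3 Proposition}
Let $T$ have positive energy. For every $r\geq0$ and every vector $\xi$, the
vector $E_T\xi$ belongs to the closure of the linear space
$\{f_+(\bP)E_T\xi:F\in\D_r\}$.
\end{stat}
\begin{pf}
The function $\hat F_0(\kappa)=\exp(-(i\kappa)^{1/2}-(i\kappa)^{-1/2})$ is
bounded and holomorphic in the lower half-plane. On $\R$ it is a Schwartz
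function, flat at $0$ and without other zeros. Hence $F_0(\cdot-a)\in\D_r$ for
$a\geq r$. The corresponding vectors are
\[
e^{-iaP_0}\theta(P_0)E_T\xi,\qquad\theta(\kappa)=\kappa^{1-s}\hat F_0(\kappa).
\]
Let $\zeta$ be orthogonal to them for all $a\geq r$. As $P_0\geq0$, analyticity
in $a$ makes $\zeta$ orthogonal to them for all real $a$. Since $\theta$ has no
zeros on $(0,\infty)$, the spectral measure of $P_0$ between $\zeta$ and
$E_T\xi$ vanishes. Thus $\zeta\perp E_T\xi$.
\end{pf}

The negative frequency part $\hat F(-\kappa)=\hat F(e^{-i\pi}\kappa)$ is
obtained from the positive one by continuing the dilations to an imaginary
parameter. This is the operation behind the domain conditions of
\cite[Sect.~2]{BCL}. It is unbounded, and Proposition 2.3 gives no control of
$f_-$.

We call a bounded continuous function $\theta$ on $\R^{1+s}$ \emph{thin} if,
for every $\delta>0$, the Lebesgue measure of
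\[
\{\bx:\ |\bx|\geq t,\ |\theta(t,\bx)|>\delta\}
\]
stays bounded as $t\to+\infty$. Linear combinations and uniform limits of thin
functions are thin.

\begin{stat}{2.4 Lemma}
If $\theta$ is thin and $L$ is fixed, then
$\int|g_{t,L}|^2|\theta|^2dx\to0$ as $t\to\infty$.
\end{stat}
\begin{pf}
Given $\delta>0$ there is a constant $C_\delta$ such that, for large $x_0$,
\[
\int|f(x)|^2|\theta(x)|^2d\bx\le\delta^2\|f(x_0,\cdot)\|_2^2
+C_\delta\|\theta\|_\infty^2\|f(x_0,\cdot)\|_\infty^2 .
\]
By Lemma 2.1 the left hand side tends to $0$ as $x_0\to\infty$. Now integrate
over $x_0\in[t,t+L]$.
\end{pf}

\section{Preliminaries on local nets and their morphisms}

Let $O\mapsto\A(O)$ assign von Neumann algebras on a Hilbert space $\Hi$ to the
double cones of $\R^{1+s}$. We denote by $\obs$ the C$^*$-algebra that they
generate, and by $\obs(O')$ the C$^*$-algebra generated by those attached to
double cones spacelike to $O$. Our assumptions are the following.

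\begin{description}
\item[\rm 1)] {\bf Isotony}: $\A(O_1)\subset\A(O_2)$ if $O_1\subset O_2$.
\item[\rm 2)] {\bf Haag duality}: $\A(O)=\obs(O')'$. This includes locality.
\item[\rm 3)] {\bf Covariance}: there is a positive energy representation $U$
of the translations such that $\alpha_x=\Ad U(x)$ maps $\A(O)$ onto $\A(O+x)$.
\item[\rm 4)] {\bf Vacuum}: $\obs$ is irreducible and there is a $U$-invariant
unit vector $\Omega$. We put $\omega=(\Omega,\cdot\,\Omega)$.
\item[\rm 5)] {\bf Property B}: every non-zero local projection has the form
$WW^*$ for a local isometry $W$.
\end{description}

Property B follows from weak additivity \cite{Bo2}. We need it only for
reducible representations. Locality and irreducibility give the cluster
property: $\alpha_{(0,\bx)}(A)\to\omega(A)1$ weakly as $|\bx|\to\infty$.

We write $O_a=\{|x_0|+|\bx|<a\}$ for $a>0$. Note that $O_a+x$ is spacelike to
$O_b$ if $|\bx|\geq|x_0|+a+b$.

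By a \emph{morphism} we mean a unital endomorphism $\rho$ of $\obs$ which is
the identity on $\obs(O')$ for some double cone $O$, together with a positive
energy representation $U_\rho$ such that
\[
\rho\circ\alpha_x=\beta_x\circ\rho,\qquad\beta_x=\Ad U_\rho(x).
\]
By duality, every positive energy representation satisfying the DHR criterion
is equivalent to a morphism. We write $E_\rho$ for $E_{U_\rho}$.

The covariance cocycle $z(x)=U_\rho(x)U(x)^*$ intertwines
$\rho_x=\alpha_x\rho\alpha_{-x}$ with $\rho$. By duality it lies in the algebra
of any double cone containing $O\cup(O+x)$, so that $\beta_x$ preserves $\obs$.
Moreover
\begin{equation}\label{int}
\rho(A)z(x)=z(x)A,\qquad A\in\obs((O+x)'),
\end{equation}
and in particular $\rho$ is locally normal. For $k\in L^1$ we put
$z(k)=\int k(w)z(w)dw$. This is an element of $\obs$ of norm at most $\|k\|_1$.

We recall some facts from \cite{DHR1,DHR2}, valid for all $s\geq2$. The
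statistics operator $\eps$ is a self-adjoint unitary in
$\obs\cap\rho^2(\obs)'$. It is natural with respect to intertwiners, and it
satisfies $\eps\,\rho(z(y))z(x)=\rho(z(x))z(y)$ whenever $O+x$ and $O+y$ are
spacelike separated. Taking $y=0$ gives
\begin{equation}\label{eps}
z(x)=\eps\,\rho(z(x))\quad\mbox{if $O+x$ is spacelike to $O$.}
\end{equation}
If $O$, $O+x$ and $O+y$ are mutually spacelike, these two relations give
$z(y)z(x)=\eps\,z(x)z(y)$, that is,
\begin{equation}\label{exch}
z(x)z(y)^*=z(y)^*\eps\,z(x).
\end{equation}

A \emph{left inverse} of $\rho$ is a unital completely positive map
$\phi:\obs\to\obs$ with $\phi(\rho(A)B\rho(C))=A\phi(B)C$. An irreducible
$\rho$ has \emph{finite statistics} if $\phi(\eps)\neq0$ for some left inverse.
In that case $\phi$ is unique and $\phi(\eps)=\lambda1$, where
$\lambda=\pm1/d(\rho)$. We call an arbitrary morphism \emph{purely infinite} if
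$\phi(\eps)=0$ for every left inverse. For irreducible morphisms this is the
definition of infinite statistics.

Suppose that the net and an irreducible $\rho$ with finite statistics are
covariant under the covering of the Poincar\'e group, with $U$ and $U_\rho$ the
translation subgroups. Then, by \cite{DHR2}, there are an irreducible
Poincar\'e covariant morphism $\bar\rho$ with positive energy and an isometry
$R\in\obs$ such that
\begin{equation}\label{conj}
\phi=R^*\bar\rho(\cdot)R,\qquad\bar\rho(z(x))U_{\bar\rho}(x)R=RU(x).
\end{equation}

The next two lemmas are essentially contained in \cite{DHR1}. We include the
short proofs.

\begin{stat}{3.1 Lemma}
Every state $\varphi$ of $\obs$ with $\varphi\circ\rho=\omega$ has the form
$\omega\circ\phi$ for a left inverse $\phi$.
\end{stat}
\begin{pf}
Let $(\pi,\Psi)$ be the GNS representation of $\varphi$. The map
$S:A\Omega\mapsto\pi\rho(A)\Psi$ is an isometry intertwining the vacuum
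representation with $\pi\rho$. Put $\phi=S^*\pi(\cdot)S$. If $\tilde O\supset O$,
then $\phi(\A(\tilde O))$ commutes with $\obs(\tilde O')$. So $\phi$ takes
values in $\obs$, by duality.
\end{pf}

\begin{stat}{3.2 Lemma}
A purely infinite morphism is disjoint from the vacuum representation. A
morphism that is not purely infinite has an irreducible subrepresentation with
finite statistics.
\end{stat}
\begin{pf}
If an isometry $S$ intertwines the vacuum representation with $\rho$, then
$S^*\cdot S$ is a left inverse, and $S^*\eps S=S^*\rho(S)=SS^*\neq0$. This
proves the first statement.

Now let $\Lambda=\phi(\eps)\neq0$. It is a self-adjoint element of
$\rho(\obs)'$. For a projection $E\in\rho(\obs)'$ the operator $\phi(E)$ is a
scalar, and $\eps E=\rho(E)\eps$ gives $\phi(\eps E)=E\Lambda$. By the Schwarz
inequality $\|E\Lambda\|^2\le\phi(E)$. Choose $\delta>0$ and a spectral
projection $Q\neq0$ of $\Lambda$ on which $\Lambda\geq\delta$ or
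$\Lambda\le-\delta$. Then $\phi(E)\geq\delta^2$ for all non-zero $E\le Q$.
Hence $Q$ dominates a minimal projection $E$ of $\rho(\obs)'$.

Write $E=WW^*$ by Property B. The map $\phi(W\cdot W^*)/\phi(E)$ is a left
inverse of the irreducible representation $W^*\rho(\cdot)W$. On the statistics
operator $W^*\rho(W^*)\eps\rho(W)W$ of the latter it takes the value
$W^*\Lambda W/\phi(E)\neq0$.
\end{pf}

\section{Left inverses at lightlike infinity}

The maps $\beta_x:\obs\to B(\Hi)$ have compact closure in the topology of
pointwise weak convergence. Let $\Lim$ be the set of maps $\Phi$ in this
closure such that
\[
\Phi(\rho(A))=\omega(A)1,\qquad A\in\obs .
\]
By the cluster property, $\Lim$ contains all limit points of $\beta_{(0,\bx)}$
as $|\bx|\to\infty$. By Lemma 3.1, if $\Phi\in\Lim$ and $\eta$ is a unit
vector, then $(\eta,\Phi(\cdot)\eta)=\omega\circ\phi$ for some left inverse
$\phi$. We first show that $\beta_x$ is close to $\Lim$ also at most points
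near lightlike infinity.

\begin{stat}{4.1 Lemma}
For $A\in\obs$ and $\xi,\eta\in\Hi$, the two functions
$x\mapsto(\xi,\beta_{\pm x}\rho(A)\eta)-\omega(A)(\xi,\eta)$ are thin.
\end{stat}
\begin{pf}
We treat the upper sign. The other case is obtained by reversing all cones. By
linearity and uniform approximation we may assume that $A\in\A(O_a)$ and
$\omega(A)=0$, and that $\eta$ lies in a total set of our choice.

Let $C=\{b:b_0-|\mathbf b|>a\}$. Any local operator can be moved into $C$ by a
large time translation. So, by positivity of the energy, the vectors $B\Omega$
with $B$ localized in a double cone contained in $C$ are total. Fix $y$ with
$O+y\subset C$, and take $\eta=z(y)B\Omega$.

Let $x=(t,\bx)$ with $|\bx|\geq t$. For $q\in O_a$ and $b$ in a bounded subset
of $C$ we have, when $t$ is large,
\[
0\le t+q_0-b_0<t-|\mathbf q|-|\mathbf b|\le|\bx+\mathbf q-\mathbf b| .
\]
Thus $O_a+x$ is spacelike to $O+y$ and to the localization region of $B$. By
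\eqref{int} our function then equals $(\xi',U(x)\Psi)$, where
$\xi'=B^*z(y)^*\xi$ and $\Psi=A\Omega$. We may assume
$\|\xi'\|,\|\Psi\|\le1$.

Given $\delta>0$, the cluster property provides $\ell$ such that
$|(\Psi,U(0,\by)\Psi)|\le\delta^2/2$ for $|\by|\geq\ell$. Suppose that
$\bx_1,\dots,\bx_n$ have mutual distances at least $\ell$ and that
$|(\xi',U(t,\bx_j)\Psi)|>\delta$ for all $j$. With suitable phases $c_j$,
\[
n^2\delta^2<\Big\|\sum_jc_jU(t,\bx_j)\Psi\Big\|^2\le n+n^2\delta^2/2 ,
\]
so $n<2/\delta^2$. At each large time the exceptional set is therefore covered
by fewer than $2/\delta^2$ balls of radius $\ell$.
\end{pf}

\begin{stat}{4.2 Corollary}
Let $Y\in\obs$ and $c\in\mathbb C$ be such that $\Phi(Y)=c1$ for all
$\Phi\in\Lim$. Then the functions
$x\mapsto(\xi,\beta_{\pm x}(Y)\eta)-c(\xi,\eta)$ are thin for all
$\xi,\eta\in\Hi$.
\end{stat}
\begin{pf}
Let $\delta>0$. The maps $\Phi$ in the closure of $\{\beta_x\}$ with
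$|(\xi,(\Phi(Y)-c)\eta)|\geq\delta$ form a compact set disjoint from $\Lim$.
This set is covered by finitely many open sets of the form
\[
\{\Phi:\ |(\xi_j,(\Phi\rho(A_j)-\omega(A_j))\eta_j)|>\delta_j\},\qquad
\delta_j>0 .
\]
Apply Lemma 4.1 to each of them.
\end{pf}

We now fix $k\in C_c^\infty(\R^{1+s})$ and put
\[
V=z(k),\qquad V(x)=U_\rho(x)VU(x)^*=\int k(w)z(x+w)\,dw .
\]
We need the values of the maps $\Phi\in\Lim$ on $\eps$ and on $VV(w)^*$. The
finite case is given first, for comparison.

\begin{stat}{4.3 Proposition}
Let $\rho$ be irreducible and Poincar\'e covariant, with finite statistics, and
put $\bar\xi=U_{\bar\rho}(\bar k)R\Omega$. Then, for every $\Phi\in\Lim$,
\[
\Phi(\eps)=\lambda1,\qquad\Phi(VV(w)^*)=(\bar\xi,U_{\bar\rho}(w)\bar\xi)1 .
\]
\end{stat}
\begin{pf}
The left inverse is unique, so $\Phi=\omega\phi(\cdot)1$. By \eqref{conj},
$\bar\rho(z(x))^*R\Omega=U_{\bar\rho}(x)R\Omega$. Since $\bar\rho$ is locally
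normal, it follows that
$\bar\rho(V(w))^*R\Omega=U_{\bar\rho}(w)\bar\xi$.
\end{pf}

\begin{stat}{4.4 Proposition}
Let $\rho$ be purely infinite. Then, for every $\Phi\in\Lim$,
\[
\Phi(\eps)=0,\qquad\Phi(VV(w)^*)=0 .
\]
\end{stat}
\begin{pf}
The first equality holds because every vector state of $\Phi$ has the form
$\omega\circ\phi$. Write $\Phi=\lim_i\beta_{x_i}$.

We claim that $\Phi(z(k_1))=0$ for all $k_1\in L^1$. Let $\eta$ be a unit
vector with compact $U_\rho$-spectrum $\Delta$, and let
$(\eta,\Phi(\cdot)\eta)=\omega\circ\phi$. The functional
$k_1\mapsto\omega\phi(z(k_1))$ on $L^1$ is given by a function
$\gamma\in L^\infty$.

Suppose that $k_1$ has compact support in the open set of those $w$ for which
the closure of $O+w$ is spacelike to that of $O$. By \eqref{eps} and local
normality, $z(k_1)=\eps\rho(z(k_1))$. Hence
$\phi(z(k_1))=\phi(\eps)z(k_1)=0$. So $\gamma$ vanishes on a non-empty open
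set.

On the other hand, put $\eta_i=U_\rho(-x_i)\eta$. Then $\gamma$ is the weak$^*$
limit of the functions
\[
w\mapsto(\eta,\beta_{x_i}(z(w))\eta)=(U_\rho(-w)\eta_i,U(-w)\eta_i).
\]
All their frequencies lie in $\Delta-\overline{V_+}$, and this set is contained
in $p_*-\overline{V_+}$ for some $p_*$. The same is then true for $\gamma$.
Therefore $e^{-ip_*\cdot w}\gamma(w)$ is the boundary value of a function
holomorphic in the backward tube. Such a boundary value cannot vanish on an
open set unless it is zero \cite[Th.~2-17]{SW}. So $\gamma=0$. As the vectors
with compact spectrum form a dense subspace, the claim follows.

Next, $z(x)z(y)^*=\beta_y(z(x-y))$. Put $k^y=k(\cdot+y)$. For every vector
$\eta$ we get
\[
(\eta,\beta_{x_i}(VV(w)^*)\eta)=\int\overline{k(y-w)}\,
\big(U_\rho(-y)\eta,\ \beta_{x_i}(z(k^y))\,U_\rho(-y)\eta\big)\,dy .
\]
The scalar product under the integral tends to $0$ for each $y$, by the claim.
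It is equicontinuous in $y$, uniformly in $i$, because $y\mapsto U_\rho(-y)\eta$
and $y\mapsto k^y\in L^1$ are norm continuous. The convergence is thus uniform
on compact sets, and the integral tends to $0$.
\end{pf}

\section{Sectors with massless particles}

\subsection{The asymptotic norm of the adjoint}

In this subsection $\rho$ is either as in Proposition 4.3 or purely infinite.
In the second case we put $\lambda=0$, and all terms containing $\bar\xi$ are
to be read as zero.

Choose $a$ such that $O_a$ contains $O$ and $O+\operatorname{supp}k$. Let
$r\geq2a$ and $F\in\D_r$, and define
\[
\xi=V\Omega=U_\rho(k)\Omega,\qquad X_{t,L}=\int g_{t,L}(x)V(x)\,dx .
\]
Note that $X_{t,L}\Omega=U_\rho(g_{t,L})\xi$.

\begin{stat}{5.1 Proposition}
For fixed $F$ and $L$ we have, as $t\to\infty$,
\[
\|X_{t,L}^*\Omega\|^2=\|U_{\bar\rho}(\overline{g_{t,L}})\bar\xi\|^2
+\big(X_{t,L}\Omega,(\eps-\lambda)X_{t,L}\Omega\big)+o(1).
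\]
\end{stat}
\begin{pf}
We write $g=g_{t,L}$ and $X=X_{t,L}$. Put
\begin{align*}
K(x,w)&=\omega\big(V(x)V(x+w)^*\big)-\omega\big(V(x+w)^*\eps\,V(x)\big)\\
&=\big(\Omega,\beta_x(VV(w)^*)\Omega\big)
-\big(U_\rho(w)\xi,\beta_{-x}(\eps)\xi\big).
\end{align*}
This function is bounded and continuous, and
\begin{equation}\label{diff}
\|X^*\Omega\|^2-(X\Omega,\eps X\Omega)
=\iint g(x)\overline{g(x+w)}\,K(x,w)\,dx\,dw .
\end{equation}
By Corollary 4.2 and Propositions 4.3 and 4.4, the function
$K(\cdot,w)-K_\infty(w)$ is thin for each $w$, where
\[
K_\infty(w)=(\bar\xi,U_{\bar\rho}(w)\bar\xi)-\lambda(U_\rho(w)\xi,\xi).
\]

By \eqref{exch}, $K(x,w)=0$ if $O_a$, $O_a+x$ and $O_a+x+w$ are mutually
spacelike. Let
\[
N=\{w:\ |w_0|\le L,\ |\bw|\le L+2a\}.
\]
If $g(x)g(x+w)\neq0$, then $|w_0|\le L$, and both $O_a+x$ and $O_a+x+w$ are
spacelike to $O_a$ by Lemma 2.1. So only $w\in N$ contributes to \eqref{diff}.
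Moreover $K((0,\bx),w)\to K_\infty(w)$ as $|\bx|\to\infty$, because the limit
points of $\beta_{\pm(0,\bx)}$ belong to $\Lim$. Hence $K_\infty(w)=0$ whenever
$|w_0|\le L$ and $w\notin N$.

The error made by replacing $K$ with $K_\infty$ in \eqref{diff} is therefore at
most
\[
\|g\|_2\int_N\Big(\int|g(x)|^2\,|K(x,w)-K_\infty(w)|^2dx\Big)^{1/2}dw .
\]
This tends to $0$ by Lemma 2.4 and dominated convergence in $w$. Finally,
\[
\iint g(x)\overline{g(y)}\,K_\infty(y-x)\,dx\,dy
=\|U_{\bar\rho}(\bar g)\bar\xi\|^2-\lambda\|X\Omega\|^2 ,
\]
which gives the formula.
\end{pf}

By Lemma 2.2, for large $L$ the negative frequency part $f_-$ matters only in
the first term on the right hand side. It is absent with infinite statistics,
and we now draw the consequence.

\begin{stat}{5.2 Proposition}
Assume either that $\rho$ is purely infinite, or that $\rho$ is as in
Proposition 4.3, is inequivalent to the vacuum representation, and satisfies
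$E_{\bar\rho}=0$. Then $E_\rho=0$.
\end{stat}
\begin{pf}
Let $A\in\A(O_b)$ with $b\geq a$, and take $F\in\D_r$ with $r=a+b$. If
$g_{t,L}(x)\neq0$, then $O_a+x$ is spacelike to $O_b$. So
$\rho(A)X_{t,L}=X_{t,L}A$ by \eqref{int}, and
\[
|(\Omega,\rho(A)X_{t,L}\Omega)|\le\|X_{t,L}^*\Omega\|\,\|A\Omega\| .
\]
We let first $t\to\infty$, using Proposition 5.1 and $\|\eps-\lambda\|\le2$.
Then we let $L\to\infty$, using both statements of Lemma 2.2. With
$\eta=f_+(\bP)E_\rho\xi$, where $P$ is the generator of $U_\rho$, we obtain
\begin{equation}\label{bound}
|(\Omega,\rho(A)\eta)|\le\sqrt2\,\|\eta\|\,\|A\Omega\| .
\end{equation}
The constant does not depend on $F$. By Proposition 2.3, \eqref{bound} also
holds for $\eta=E_\rho\xi$. This vector does not depend on $b$, so for it
\eqref{bound} holds for all local $A$, hence for all $A\in\obs$.

In both cases $\rho$ is disjoint from the vacuum representation, in the first
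case by Lemma 3.2. So there is a net $A_i\in\obs$ with $\rho(A_i)\to1$ and
$A_i\to0$ strongly. Now \eqref{bound} gives
$(\Omega,E_\rho U_\rho(k)\Omega)=0$. Letting $k$ run through an approximate
identity, we find $E_\rho\Omega=0$.

If $u$ is a local unitary, the morphism $u^*\rho(\cdot)u$, with translations
$u^*U_\rho u$, satisfies the same hypotheses. Therefore $E_\rho u\Omega=0$. The
vectors $u\Omega$ are total in $\Hi$.
\end{pf}

\subsection{Finite statistics and antiparticles}

\begin{stat}{5.3 Theorem}
Let $\A$ be a net as in Section 3 on a Minkowski space of dimension at least
three, and let $\rho$ be a DHR representation with positive energy.
\begin{description}
\item[\rm a)] If $\rho$ is irreducible and its massless one-particle space is
non-zero, then $\rho$ has finite statistics.
\item[\rm b)] In general, the massless one-particle space lies in an invariant
subspace on which $\rho$ is a direct sum of irreducible representations with
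finite statistics.
\end{description}
\end{stat}
\begin{pf}
We may assume that $\rho$ is a morphism. An irreducible morphism with infinite
statistics is purely infinite, so a) follows from Proposition 5.2.

For b) we use Borchers' theorem \cite{Bo1}: the translations can also be
implemented, with positive energy, by unitaries in $\rho(\obs)''$. It follows
that every subrepresentation is equivalent to a morphism, by Property B, and
that $U_\rho$ commutes with the center of $\rho(\obs)''$.

Let $Z$ be the supremum of the central supports of the irreducible
subrepresentations with finite statistics. On $Z\Hi$, $\rho$ is a direct sum of
such representations. If $Z\neq1$, write $1-Z=WW^*$ with $W$ a local isometry.
Then $W^*\rho(\cdot)W$ is a morphism, with translations $W^*U_\rho W$, and it
is purely infinite by Lemma 3.2. Proposition 5.2 gives $W^*E_\rho W=0$, that
is, $E_\rho\le Z$.
\end{pf}

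\begin{stat}{5.4 Theorem}
Assume in addition that the net and the irreducible representation $\rho$ are
Poincar\'e covariant. If $\rho$ contains massless particles, then it has a
conjugate $\bar\rho$, and $\bar\rho$ contains massless particles too.
\end{stat}
\begin{pf}
The conjugate exists by Theorem 5.3 and \cite{DHR2}. If $\rho$ is equivalent to
the vacuum representation, so is $\bar\rho$, and there is nothing to prove.
Otherwise $E_{\bar\rho}=0$ would force $E_\rho=0$, by Proposition 5.2.
\end{pf}

By Theorem 5.3, every DHR sector containing massless particles is among those
described by the canonical field net of \cite{DR}. Such particles therefore
belong to finite dimensional multiplets of a compact gauge group and are
created by Bose or Fermi fields. In \cite{Bu1,Bu2} the existence of these
fields is part of the hypotheses.

\subsection{An example in two dimensions}

The restriction $s\geq2$ cannot be removed. Let $\B$ be the Virasoro net with
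central charge $1$, restricted to the real line. It is strongly additive
\cite{Xu}, hence Haag dual on the line. By \cite{Ca} it has an irreducible
positive energy sector $\sigma$ with infinite statistical dimension.

Using light ray coordinates, define $\A(I\times J)=\B(I)\otimes\B(J)$ on
two-dimensional Minkowski space. This net is Haag dual, and
$\rho=\sigma\otimes\mathrm{id}$ is an irreducible DHR sector with positive
energy and infinite dimension. All vectors of the form $\eta\otimes\Omega$ have
their momentum on one light ray, so $E_\rho\neq0$. In accordance with this, the
last statement of Lemma 2.1 fails for $s=1$, where waves do not disperse.

\begin{thebibliography}{99}

\bibitem{BCL} P. Bertozzini, R. Conti, R. Longo, Covariant sectors with
infinite dimension and positivity of the energy, Commun. Math. Phys. 193
(1998), 471--492.

\bibitem{Bo1} H.-J. Borchers, Energy and momentum as observables in quantum
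field theory, Commun. Math. Phys. 2 (1966), 49--54.

\bibitem{Bo2} H.-J. Borchers, A remark on a theorem of B. Misra, Commun. Math.
Phys. 4 (1967), 315--323.

\bibitem{Bu1} D. Buchholz, Collision theory for massless fermions, Commun.
Math. Phys. 42 (1975), 269--279.

\bibitem{Bu2} D. Buchholz, Collision theory for massless bosons, Commun. Math.
Phys. 52 (1977), 147--173.

\bibitem{BF} D. Buchholz, K. Fredenhagen, Locality and the structure of
particle states, Commun. Math. Phys. 84 (1982), 1--54.

\bibitem{Ca} S. Carpi, The Virasoro algebra and sectors with infinite
statistical dimension, Ann. Henri Poincar\'e 4 (2003), 601--611.

\bibitem{CDR} R. Conti, S. Doplicher, J. E. Roberts, Superselection theory for
subsystems, Commun. Math. Phys. 218 (2001), 263--281.

\bibitem{Do} S. Doplicher, The principle of locality: effectiveness, fate, and
challenges, J. Math. Phys. 51 (2010), 015218.

\bibitem{DHR1} S. Doplicher, R. Haag, J. E. Roberts, Local observables and
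particle statistics I, Commun. Math. Phys. 23 (1971), 199--230.

\bibitem{DHR2} S. Doplicher, R. Haag, J. E. Roberts, Local observables and
particle statistics II, Commun. Math. Phys. 35 (1974), 49--85.

\bibitem{DR} S. Doplicher, J. E. Roberts, Why there is a field algebra with a
compact gauge group describing the superselection structure in particle
physics, Commun. Math. Phys. 131 (1990), 51--107.

\bibitem{Fr1} K. Fredenhagen, On the existence of antiparticles, Commun. Math.
Phys. 79 (1981), 141--151.

\bibitem{Fr2} K. Fredenhagen, Superselection sectors with infinite statistical
dimension, in: Subfactors (Kyuzeso, 1993), World Scientific, 1994, 242--258.

\bibitem{LP} P. D. Lax, R. S. Phillips, Scattering Theory, Academic Press,
1967.

\bibitem{LX} R. Longo, F. Xu, Topological sectors and a dichotomy in conformal
field theory, Commun. Math. Phys. 251 (2004), 321--364.

\bibitem{SW} R. F. Streater, A. S. Wightman, PCT, Spin and Statistics, and All
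That, Benjamin, 1964.

\bibitem{Xu} F. Xu, Strong additivity and conformal nets, Pacific J. Math. 221
(2005), 167--199.

\end{thebibliography}

\end{document}
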